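\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\mcO{\mathcal{O}}
\def\mcA{\mathcal{A}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathbb{G}}
\def\kk{\Bbbk}
\def\ov#1{\overline{#1}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\cork{\operatorname{corank}}
\def\coker{\operatorname{Coker}}
\def\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Du Val curves of arbitrary index]{A degeneration of polarised Halphen surfaces and the Gauss-Wahl map for du Val curves of arbitrary index}
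\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A du Val curve of genus $g$ is a smooth curve of class $-gK+E_9$ on the blow-up of the plane at nine points. Its index is the least $m>0$ for which $-mK$ moves. Making no generality assumption on the points or on the curve, we prove that, in every characteristic other than two, its Gauss-Wahl map has corank one if and only if $g\geq 13$ and $m\geq5$, or $g=11$ and $m\geq 6$. For $g\geq7$ and $m\geq5$ we compute the corank in all cases, for singular members of the linear system as well, and we decide which complex du Val curves lie on a K3 surface.
\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be a reduced, connected, Gorenstein curve of genus $g$ over an algebraically closed field $\kk$. Its Gauss-Wahl map is
\be\label{G-W}
\nu_C:\bigwedge^2H^0(C,\omega_C)\longrightarrow H^0(C,\Omega_C\otimes\omega_C^{2})\,,\qquad \sigma\wedge\tau\mapsto \sigma\,d\tau-\tau\,d\sigma
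\ee
(see \cite{Wahl87}, \cite{CHM}). For smooth $C$ the target is $H^0(C,\omega_C^3)$. The following result of \cite{ABS} describes what it means for this map not to be onto.

\begin{theorem}\label{thm-ABS}{\rm (Arbarello, Bruno, Sernesi).} For a complex Brill-Noether-Petri curve $C$ of genus $g\geq12$, the map $\nu_C$ has a non-zero cokernel exactly when $C$ lies on a polarised K3 surface or on a limit of such surfaces.
\end{theorem}

Du Val curves show that limits are really needed here. They are the smooth models of plane curves of degree $3g$ with multiplicity $g$ at eight points $p_1,\dots,p_8$, multiplicity $g-1$ at a ninth point $p_9$, and geometric genus $g$. We call {\it index} of such a curve the Halphen index of the nine points. This is the least $m$ for which the curves of degree $3m$ with multiplicity $m$ at $p_1,\dots,p_9$ form a pencil, and it is $\infty$ if there is no such $m$. When $m\geq4$, du Val curves are hyperplane sections of a rational surface $\ov S\subset\PP^g$ with an elliptic singularity, called a polarised Halphen surface. A general complex du Val curve is Brill-Noether-Petri \cite{ABFS}, and in odd genus the main theorem of \cite{AB} implies that it lies on no K3 surface.

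\begin{theorem}\label{thm-AB}{\rm (Arbarello, Bruno).} If $g\geq13$ is odd and $C$ is a general complex du Val curve of genus $g$, then $\cork\nu_C=1$.
\end{theorem}

The proof in \cite{AB} treats the index $m=(g+1)/2$ by means of rank two bundles on $C$, and then uses semicontinuity. Ciliberto, Dedieu and Sernesi \cite[Section 2]{CDS} record the case of even genus as unknown. The Clifford index and the gonality of du Val curves of finite index are studied in \cite{Arb}.

In this paper we remove the assumptions on the parity of $g$, on the nine points and on the curve, and we allow positive characteristic. The points may be infinitely near, the cubic through them may be singular, and the blown-up plane may contain $(-2)$-curves.

\begin{theorem}\label{main}
Assume $\operatorname{char}\kk\neq2$. Let $C$ be any du Val curve of genus $g\geq7$, and let $m$ be its index.

{\rm a)} If $m\geq5$, the corank of $\nu_C$ is the number $c(g,m)$ in the following table.
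$$
\begin{array}{c|c|c|c|c|c|c|c|c}
g&7&8&9&10&11\ (m=5)&11\ (m\geq6)&12&\geq13\\ \hline
c(g,m)&9&7&5&4&3&1&2&1
\end{array}
$$
The same is true for every reduced hyperplane section of $\ov S$.

{\rm b)} If $m\leq4$, then $\cork\nu_C\geq9$. If $m=4$, equality holds for the general member of $|C|$, and for every smooth member when $g\leq13$.

{\rm c)} For every even $g\geq14$ there is a complex du Val curve of genus $g$ and index $4$ whose Gauss-Wahl map has corank at least $g/2+3>9$.
\end{theorem}

The index is never $1$. For $m=2$ and $m=3$ the curve is hyperelliptic, respectively trigonal, and over $\CC$ the corank is known to be $3g-2$, respectively $g+5$ (\cite{Wahl90}, \cite{Br1}). So, for complex du Val curves of genus at least $7$, the corank is determined by $g$ and $m$, except in index $4$. The value $9$ is that of a general tetragonal curve \cite{Br2}; see also \cite{Stevens}. Characteristic two has to be excluded (Remark \ref{char2}).

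\begin{cor}\label{cor1}
Assume $\operatorname{char}\kk\neq2$. The Gauss-Wahl map of a du Val curve $C$ has corank one if and only if $g\geq13$ and $m\geq5$, or $g=11$ and $m\geq6$. In these cases, every surface in $\PP^g$ with hyperplane section $C$ is a cone or is projectively equivalent to $\ov S$, and $C$ lies on no K3 surface.
\end{cor}

In particular, limits cannot be omitted from Theorem \ref{thm-ABS} in any genus $g\geq13$. In genus $12$ du Val curves behave in the opposite way.

\begin{cor}\label{cor2}
A complex du Val curve of genus $g\geq7$ and index $m\geq5$ lies on a smooth K3 surface if and only if $g\leq10$, or $g=12$, or $(g,m)=(11,5)$.
\end{cor}

We do not compute the corank of each special curve of index $4$ and genus $g\geq14$, and we do not decide which curves of index $m\leq4$ lie on a K3 surface.

Here is the idea of the proof. Filtering the du Val linear system by the order of vanishing along the anticanonical curve $J$, we degenerate $\ov S$ to a surface $X\subset\PP^g$ with an action of $\GG_m$. All the other fibres of this degeneration are isomorphic to $\ov S$. This is why semicontinuity gives information on every Halphen surface and not only on the general one. The surface $X$ depends only on $g$, on $J$ and on its normal bundle $\eta$. For smooth $J$ it is a model of $\PP(\mcO_J\oplus\eta)$ with two elliptic singularities. It occurs in Epema's classification \cite{Epema}, and its hyperplane sections were studied by Farkas and Tarasca \cite{FT}, following Treibich \cite{Treibich}. We compute the cohomology of $\Omega_X(1)$ and $\Omega_X(2)$ one weight at a time. Everything comes down to a few calculations with a Weierstrass cubic, which do not depend on $g$ and are done by hand.

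The passage from a surface to all of its hyperplane sections follows a suggestion of Ein, reported in \cite{CLM1} and used in \cite{CLM2}. Apart from the case $(11,5)$, the numbers in our table are those of a general complex K3 section (\cite{CLM1}, \cite{CLM2}, \cite{CU}). The degenerations previously used for general K3 surfaces are unions of planes \cite{CLM1} and K3 carpets \cite{Mukherjee}.

\section{Du Val curves and their Halphen surfaces}

From now on $\operatorname{char}\kk\neq2$ and $g\geq7$. The symbol $\Omega$ always denotes the sheaf of K\"ahler differentials, torsion included.

\subsection{Definitions and notation.}\label{basic}
Blow up $\PP^2$ successively at nine points $p_1,\dots,p_9$, possibly infinitely near. Let $\ell$ be the class of a line, and $E_1,\dots,E_9$ the total transforms of the exceptional curves.

\begin{defin} A du Val curve of genus $g$ is a smooth irreducible member $C$ of
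$$
|3g\ell-gE_1-\cdots-gE_8-(g-1)E_9|=|-gK+E_9|\,.
$$
\end{defin}

On the blow-up of the first eight points, the image of $C$ is an irreducible member of $|-gK|$ with multiplicity $g-1$ at $p_9$. Hence $-K$ is nef and big there, and the $(-2)$-curves miss this image. Contracting them, we get a del Pezzo surface $Y$ of degree one with rational double points, smooth at $p_9$. The members of the pencil $|-K_Y|$ are integral curves of arithmetic genus one. Choose one through $p_9$. It is smooth at $p_9$, because it has intersection number $g<2(g-1)$ with the image of $C$.

Let $S'$ be the blow-up of $Y$ at $p_9$, and $J'\in|-K_{S'}|$ the proper transform of the chosen curve, with equation $j$. Then $C\in|gJ'+E_9|$ on $S'$, and $J'+E_9$ is the pull-back of $-K_Y$. We set
$$
\eta=\mcO_{J'}(J')\in\Pic^0(J')\,,\qquad q_0=E_9\cap J'\,,
$$
and for $k\in\ZZ$ we define a smooth point $q_k\in J'$ by
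$$
\mcO_{J'}(q_k)=\mcO_{J'}(q_0)\otimes\eta^k\,.
$$
For $\epsilon=0,1$ we have $H^1(S',\mcO(\epsilon E_9))=0$, and there are exact sequences
$$
0\to\mcO_{S'}((k-1)J'+\epsilon E_9)\to\mcO_{S'}(kJ'+\epsilon E_9)\to\eta^k(\epsilon q_0)\to0\,.
$$
Induction on $k$ gives the following two facts.

\vskip 0.1cm
a) The index $m$ is the order of $\eta$. If it is finite, $|mJ'|$ is a base-point-free pencil, of degree $m$ on $C$. In particular $m\geq2$.

b) The space $V=H^0(S',\mcO(gJ'+E_9))$ has a basis $f_0,\dots,f_g$ such that $f_k$ is divisible by $j^{g-k}$, and $f_k/j^{g-k}$ restricts to a non-zero section of $\mcO_{J'}(q_k)$. In particular $q_g$ is a base point.
\vskip 0.1cm

Let $S$ be the blow-up of $S'$ at $q_g$, with exceptional curve $E_{10}$. We keep the names $J'$ and $E_9$ for the total transforms, and we set
$$
J=J'-E_{10}=-K_S\,,\qquad L=gJ'+E_9-E_{10}\,.
$$
As an abstract curve, $J$ is identified with $J'\subset S'$. We have $H^0(S,L)=V$ and $L_{|J}\cong\mcO_J$.

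\begin{defin} The polarised Halphen surface $\ov S\subset\PP^g$ is the closure of the image of the map $\phi=(f_0:\dots:f_g)$ on $S$.
\end{defin}

\subsection{Curves of small index.}

\begin{lem}\label{small} Let $C$ be a smooth curve of genus $g\geq7$ with a morphism $\beta:C\to\PP^1$ of degree $d\leq4$. Then $\cork\nu_C\geq9$.
\end{lem}

\begin{proof} The map $\beta$ is separable, since $\operatorname{char}\kk\ne2$ and $g>0$. Let $\Delta$ be its ramification divisor and $B=\beta^*\mcO(1)$, so that $\omega_C^3(-\Delta)=\omega_C^2B^{-2}$. Let $\mcE\subset\beta_*\omega_C$ be the subsheaf generated by global sections. It lies in the kernel of the trace map to $\omega_{\PP^1}$. So $\mcE=\bigoplus\mcO(e_i)$ has rank at most $d-1$, with $e_i\geq0$ and $\sum(e_i+1)=g$.

The differential of a function pulled back from $\PP^1$ vanishes on $\Delta$. Hence $\sigma\wedge\tau\mapsto(\sigma\,d\tau-\tau\,d\sigma)_{|\Delta}$ is $\mcO_{\PP^1}$-linear, and the composition of $\nu_C$ with the restriction to $\Delta$ factors through $H^0(\bigwedge^2\mcE)$. Therefore
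\be\label{rank}
\operatorname{rank}\nu_C\leq h^0(\omega_C^2B^{-2})+h^0({\textstyle\bigwedge^2}\mcE)\,.
\ee
The first term is $3g-3-2d$. For $d=2,3,4$ the second is at most $0$, $g-1$, $2g-3$, so the corank is at least $2g+2$, $g+5$, $9$.
\end{proof}

\section{Limits of polarised Halphen surfaces with a torus action}

In this section $J$ is an integral curve of arithmetic genus one, $q_0\in J$ is a smooth point, and $\eta\in\Pic^0(J)$ has order $m\geq4$, possibly infinite. The points $q_k$ are defined as above. Consider the $\GG_m$-torsor
$$
\pi:G=\Spec_J\bigoplus_{k\in\ZZ}\eta^k\longrightarrow J\,,\qquad \mcO_G(1)=\pi^*\mcO_J(q_0)\,.
$$
A subscript $k$ on a graded space denotes its part of weight $k$. Thus
$$
H^0(G,\mcO(n))_k=H^0(J,\eta^k(nq_0))\,.
$$
For $n=1$ this space is spanned by one section $x_k$, whose divisor is $\pi^{-1}(q_k)$.

If we replace $(q_0,\eta)$ by $(q_i,\eta)$, or by $(q_g,\eta^{-1})$, the pair $(G,\mcO_G(1))$ does not change, and $x_k$ is replaced by $x_{i+k}$, or by $x_{g-k}$. We call these operations {\it shift} and {\it reflection}. On sections of a sheaf twisted by $\mcO(n)$ they replace the weight $k$ by $ni+k$, or by $ng-k$.

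\subsection{Computations on a cubic.}
Let
$$
A=\bigoplus_{k\geq0}H^0(J,\eta^k(kq_0))\cong\bigoplus_{k\geq0}H^0(J,\mcO_J(kq_1))\,,
$$
viewed as a ring of rational functions on $G$. For $k\geq1$, the element $x_k/x_0\in A_k$ has divisor $(k-1)q_0+q_k$. Up to a scalar, it is the only element of $A_k$ vanishing to order at least $k-1$ at $q_0$. When working in $A$ we set $x_0=1$, and we write $u=x_1$, $x=x_2$, $y=x_3$.

The function $z=x/u^2$ is a local parameter on $J$ at $q_0$. For $k\geq0$ we define constants $\alpha_k,\beta_k$ by
\be\label{alphabeta}
x_k/u^k=z^{k-1}(\alpha_k+\beta_kz+\cdots)\,.
\ee
Notice that $\alpha_k=0$ if and only if $q_k=q_0$.

\begin{lem}\label{cubic} After rescaling the $x_k$, we have $A=\kk[u,x,y]/(F)$, where
\be\label{F}
F=-u^3y+u^2x^2+(s-r)uxy+sy^2-sx^3\,,\qquad r,s\in\kk\,,\quad s\neq0\,.
\ee
Setting $a=s(1-r)$, so that $(r,a)\neq(0,0)$, we have
\be\label{xk}
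\aligned
x_4&=uy-x^2\,,\\
x_5&=ux_4+rxy=u^2y-ux^2+rxy\,,\\
x_6&=xx_4+ry^2=uxy-x^3+ry^2\,,\\
x_7&=rxx_5+ayx_4=ru^2xy-rux^3+(r^2-a)x^2y+auy^2\,,\\
x_8&=r^2yx_5-ax_4^2=(r^2-a)u^2y^2+(2a-r^2)ux^2y+r^3xy^2-ax^4\,,
\endaligned
\ee
and
\be\label{table}
\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\alpha_k&0&1&1&1&-r&a&a-r^2\\
\beta_k&1&0&0&-r&a+r^2&s(a+r^2-2r)&
\end{array}
\ee
In particular $m=4$ if and only if $r=0$, and $m=5$ if and only if $r=1$.
\end{lem}

\begin{proof} This is a variant of Tate's normal form. The points $q_0,\dots,q_3$ are distinct. So $x/u^2$ and $y/u^3$ have poles of orders exactly $2$ and $3$ at $q_1$, and zeros of orders exactly $1$ and $2$ at $q_0$. By the first property, $u,x,y$ generate $A$ and satisfy a Weierstrass equation, in which $y^2$ and $x^3$ occur. By the second, $u^6$ and $u^4x$ do not occur, while $u^3y$ and $u^2x^2$ do. Rescaling $x$, $y$ and the equation gives (\ref{F}).

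For the moment, take (\ref{xk}) as the definition of $x_4,\dots,x_8$. These are non-zero polynomials, and none of their monomials is divisible by $u^3y$, the lexicographic leading monomial of $F$. So they are non-zero in $A$. We have $F=s(y^2+xx_4)-ux_5$. Putting $u=1$ and $x=z$, we get
$$
y=z^2+x_4\,,\qquad x_4=-rzy+x_5\,,\qquad x_5=s(y^2+zx_4)\,.
$$
Successive substitution gives
$$
x_4=-rz^3+(a+r^2)z^4+\cdots,\qquad x_5=az^4+s(a+r^2-2r)z^5+\cdots,
$$
and then $x_6=(a-r^2)z^5+\cdots$, $x_7=O(z^6)$, $x_8=O(z^7)$. Each $x_k$ thus has the required order of vanishing, and (\ref{table}) follows.
\end{proof}

We set
$$
w_{i,j}=x_i\,dx_j-x_j\,dx_i\in H^0(G,\Omega_G(2))_{i+j}\,.
$$
For $i,j\geq0$ we may also regard $w_{i,j}$ as an element of $\Omega_A$.

\begin{lem}\label{indep} Each of the following sets is linearly independent in $\Omega_A$:

{\rm i)} $w_{0,7},\ w_{1,6},\ w_{2,5},\ w_{3,4}$;

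{\rm ii)} $w_{0,8},\ w_{1,7},\ w_{2,6},\ w_{3,5}$, if $m\geq5$;

{\rm iii)} $w_{1,7},\ w_{2,6},\ w_{3,5}$, if $m=4$.
\end{lem}

\begin{proof} A polynomial $1$-form is uniquely a sum, over monomials $M$, of terms $M(v_1\,du/u+v_2\,dx/x+v_3\,dy/y)$. We call $(v_1,v_2,v_3)$ the coefficient of $M$. For two monomials, $M_1dM_2-M_2dM_1$ involves only $M_1M_2$, and its coefficient is the exponent vector of $M_2$ minus that of $M_1$. We use the polynomials (\ref{xk}).

i) A relation in $\Omega_A$ is an identity of polynomial forms
$$
\sum c_iw_{i,7-i}=\lambda u\,dF+\mu F\,du\,.
$$
The coefficient of $u^4y$ gives $\lambda(3,0,1)+\mu(1,0,0)=0$, so $\lambda=\mu=0$. The coefficient of $u^2xy$ then gives
$$
rc_0(2,1,1)+c_1(0,1,1)+c_2(2,-1,1)=0\,.
$$
These three vectors have determinant $4$, so $rc_0=c_1=c_2=0$. Finally $uy^2$ gives $ac_0(1,0,2)+c_3(1,0,0)=0$. Hence $ac_0=c_3=0$, and $c_0=0$.

ii) and iii) Consider an identity
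$$
\sum c_iw_{i,8-i}=(\lambda u^2+\lambda'x)\,dF+F(\mu u\,du+\mu'dx)\,.
$$
The coefficient of $u^5y$ gives $\lambda=\mu=0$ as before. That of $u^3xy$ gives
$$
rc_1(1,1,1)+\lambda'(3,0,1)+\mu'(0,1,0)=0\,.
$$
The determinant is $2$, so $rc_1=\lambda'=\mu'=0$. That of $ux^2y$ gives
$$
(2a-r^2)c_0(1,2,1)+(r^2-a)c_1(-1,2,1)+c_2(1,0,1)-c_3(1,2,-1)=0\,.
$$
In case ii) we have $r\neq0$ and $c_1=0$. The other three vectors have determinant $4$, so $c_2=c_3=0$. The coefficient $r^3c_0(0,1,2)$ of $xy^2$ then gives $c_0=0$. In case iii) we have $r=c_0=0$ and $a\neq0$. The last three vectors have determinant $8$, so $c_1=c_2=c_3=0$.
\end{proof}

\subsection{The surface $X$ and the degeneration.}

\begin{defin} We denote by $X\subset\PP^g$ the closure of the image of $G$ under $(x_0:\dots:x_g)$.
\end{defin}

Let $P_0,\dots,P_g$ be the coordinate points. Let $\ell_0$ be the line through $P_0,P_1$, and $\ell_g$ the line through $P_{g-1},P_g$. We put
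$$
X^-=X\setminus\ell_g\,,\quad X^+=X\setminus\ell_0\,,\quad D=X^-\cap\{x_0=0\}\,,\quad t=x_2/x_1\,,\quad v=x_0/x_1\,.
$$
The functions $t$ and $v$ have weights $1$ and $-1$, and $z=tv$. Reflection interchanges $X^-$ and $X^+$.

\begin{prop}\label{X} {\rm i)} The surface $G$ is embedded as the open set $X^-\cap X^+$. We have $X\cap\{x_0\neq0\}=\Spec A$, and $X^-$ is covered by the two affine sets $x_0\ne0$ and $x_1\neq0$.

{\rm ii)} The surface $X$ is smooth along $(\ell_0\setminus P_0)\cup D$, and $t,v$ are \'etale coordinates there. The curve $\ell_0\setminus P_0=\Spec\kk[v]$ has equation $t=0$, and $D=\Spec\kk[t]$ has equation $v=0$.

{\rm iii)} $H^0(X,\mcO(n))_k$ consists of the sections of $\eta^k(nq_0)$ which vanish to order at least $n-k$ at $q_0$ and at least $k-n(g-1)$ at $q_g$. For $n\geq1$ we have $h^0(X,\mcO(n))=(g-1)n^2+2$.

{\rm iv)} The surface $X$ has hypersurface singularities, $\omega_X$ is generated by a section of weight $0$, and $H^1(X,\mcO(n))=0$ for all $n$.
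\end{prop}

\begin{proof} The punctured cone $\Spec A\setminus P_0$ is the torsor of $\eta(q_0)$, which coincides with $G$ over $J\setminus q_0$. By Lemma \ref{cubic}, the $x_k/x_0$ generate $A$. So $X\cap\{x_0\neq0\}=\Spec A$, and $G\to X$ is an open immersion over $x_0\neq0$. After a shift, the same argument with $x_1,\dots,x_4$ applies over $x_1\neq0$.

Compactify $G$ to a $\PP^1$-bundle over $J$. On the boundary section where the functions of positive weight vanish, the only base point of our linear system lies over $q_0$. At that point $z,t$ are local coordinates, and
\be\label{local}
x_0/x_1=z/t\,,\qquad x_k/x_1=t^{k-1}(\alpha_k+\beta_kz+\cdots)\,.
\ee
One blow-up resolves the base point. The section is then contracted to $P_0$, and the exceptional curve is mapped isomorphically onto $\ell_0$. Off the section, $t$ and $v=z/t$ are \'etale coordinates along the exceptional curve and along $\pi^{-1}(q_0)$. The other boundary section is treated by reflection. Over $X\setminus\{P_0,P_g\}$ the resolved map is therefore proper, bijective and unramified, hence an isomorphism. This proves i) and ii), and shows that $X$ has hypersurface singularities.

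In particular $X$ is Cohen-Macaulay. So a section of $\mcO_G(n)$ extends to $X$ as soon as it is regular at the generic points of $\ell_0$ and $\ell_g$. If it has weight $k$ and order $e$ at $q_0$, its quotient by $x_1^n$ is $t^{k-n}z^e$ times a unit, and has order $k-n+e$ along $\ell_0$. With reflection, this gives the description in iii). The space of weight $k$ has dimension $1$ for $k=0$ and $k=ng$, dimension $\min(k,n,ng-k)$ for $0<k<ng$, and is zero otherwise. These numbers add up to $(g-1)n^2+2$.

On a $\GG_m$-torsor over $J$, the dualising sheaf is generated by the product of a generator of $\omega_J$ with the logarithmic differential of a fibre coordinate. This gives one and the same generator on $G$ and on $\Spec A\setminus P_0$. Near $P_1$ it is a unit times $dz\wedge dt/t=dv\wedge dt$. By reflection it generates $\omega_X$ off $P_0,P_g$, hence everywhere. The vanishing of $H^1$ follows from iii), which gives $\chi(\mcO_X(n))=(g-1)n^2+2$, and from Serre duality.
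\end{proof}

\begin{prop}\label{degen} Let $\ov S$ be a polarised Halphen surface of index $m\geq4$, and let $X$ be constructed from its data $(J,q_0,\eta)$.

{\rm i)} There is a flat family of surfaces in $\PP^g$ over $\mathbb A^1$ whose fibre over $0$ is $X$, and whose other fibres are the translates of $\ov S$ under $\GG_m$ acting with weights $0,1,\dots,g$.

{\rm ii)} The surface $\ov S$ is normal. The map $\phi:S\to\ov S$ is a morphism which contracts $J$ to $P_g$ and is an isomorphism elsewhere. The du Val curves are the smooth hyperplane sections of $\ov S$.

{\rm iii)} The surface $\ov S$ is linearly normal and has hypersurface singularities. Moreover $\omega_{\ov S}\cong\mcO_{\ov S}$ and $H^1(\ov S,\mcO_{\ov S})=0$.
\end{prop}

\begin{proof} Let $R_n=H^0(S,nL)$, and let $\ov R_n\subset R_n$ be the image of $S^nV$. On $S'$, write a non-zero $f\in R_n$ as $j^{ng-k}f'$, where $f'$ is a section of $\mcO(kJ'+nE_9)$ not divisible by $j$. We call $f'_{|J'}\in H^0(J,\eta^k(nq_0))$ the leading term of $f$. The leading term of $f_k$ is $x_k$, up to a scalar which we take to be $1$.

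If $k<n$, then $f'$ vanishes on $(n-k)E_9$, because $J'+E_9$ is pulled back from $Y$. Also $f'$ has multiplicity at least $n-(ng-k)$ at $q_g$. By Proposition \ref{X} iii), the leading terms thus lie in $H^0(X,\mcO(n))$. Passing to the graded spaces of the filtration by powers of $j$, we get
$$
\kk[x_0,\dots,x_g]_n\subset\operatorname{gr}\ov R_n\subset\operatorname{gr}R_n\subset H^0(X,\mcO(n))\,,
$$
where the first term is the degree $n$ part of the coordinate ring of $X$. For $n\gg0$ all these inclusions are equalities. So $\ov S$ and $X$ have the same Hilbert polynomial. The part of highest weight of any equation of $\ov S$ vanishes on $X$. Hence the flat limit of $\ov S$ contains $X$, and must be equal to it. This proves i).

We have also shown that $\ov R_n=R_n$ for $n\gg0$. So $\ov S=\Proj\bigoplus R_n$ is normal, and $|L|$ and $|nL|$ have the same base points. Write $L=J+M$, where $M=(g-2)J'+(J'+E_9)$. By Nakai's criterion $M$ is the pull-back of an ample divisor on $S'$. So the base points lie on $J$. There are none, since $f_g$ restricts to a non-zero section of $L_{|J}\cong\mcO_J$. For an irreducible curve $\Gamma\neq J$ we have $L\cdot\Gamma=J\cdot\Gamma+M\cdot\Gamma>0$, because $J\cdot E_{10}=1$. Thus $\phi$ is birational onto a normal surface and contracts only $J$. As $L\cdot E_{10}=1$ and $L\cdot J=0$, the du Val curves correspond to the smooth irreducible members of $|L|$, and these are disjoint from $J$. This proves ii).

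Since $K_S=-J$, the sheaf $\omega_{\ov S}$ is trivial off $P_g$, hence trivial. The rest of iii) follows from i) and Proposition \ref{X} by semicontinuity.
\end{proof}

\subsection{Twisted differentials on $G$ and on $X^\pm$.}
For $n\geq1$ we set
$$
\Gamma_{n,k}=H^0(G,\Omega_X(n))_k\,,\qquad \Gamma^\pm_{n,k}=H^0(X^\pm,\Omega_X(n))_k\,.
$$

\begin{lem}\label{onG} For $n\geq1$ we have $H^1(G,\Omega_X(n))=0$ and $\dim\Gamma_{n,k}=2n$.
\end{lem}

\begin{proof} Let $\mcA=(\pi_*\Omega_G)_0$, so that $H^i(G,\Omega(n))_k=H^i(J,\mcA\otimes\eta^k(nq_0))$. There is an exact sequence $0\to\Omega_J\to\mcA\to\mcO_J\to0$. The conormal sequence of a plane cubic gives $\chi(\Omega_J)=0$. So the Euler characteristic in weight $k$ is $2n$.

The space $H^1(G,\Omega(n))_k$ is dual to $\Hom(\mcA,\eta^{-k}(-nq_0))$, which embeds in $\Hom(\mcA,\mcO_J(-q_k))$. To show that the latter vanishes we may shift, and assume $k=0$. One of its elements is a derivation $\xi$ of $\mcO_G$, of weight $0$, with values in the ideal of $\pi^{-1}(q_0)$. Such a derivation preserves the space of functions of weight $i$ with at most a simple pole along $\pi^{-1}(q_0)$, and this space is spanned by $x_i/x_0$. Hence
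$$
\xi u=\lambda_1u\,,\qquad\xi x=\lambda_2x\,,\qquad\xi y=\lambda_3y\,.
$$
Then $\xi F$ is a multiple of $F$. The monomials $y^2$, $u^3y$, $u^2x^2$ give $2\lambda_3=3\lambda_1+\lambda_3=2\lambda_1+2\lambda_2$, that is, $\lambda_i=i\lambda_1$. So $\xi$ is a constant multiple of the vector field generating the $\GG_m$-action. This field vanishes nowhere on $G$, and therefore $\xi=0$.
\end{proof}

\begin{lem}\label{high} The restriction $H^0(X^-,\Omega_X(n))\to H^0(G,\Omega_X(n))$ is injective for all $n$. If $n=1,2$ and $k\geq7$, then $\Gamma^-_{n,k}=\Gamma_{n,k}$ and $H^1(X^-,\Omega_X(n))_k=0$.
\end{lem}

\begin{proof} We obtain $G$ from $X^-$ by removing first $P_0$ and then $\ell_0\setminus P_0$. By Lemma \ref{onG}, it is enough to see that at both steps the local cohomology vanishes in degree $0$ and has weights at most $6$.

The only non-zero local cohomology module of $A$ is $H^2_{P_0}(A)=\bigoplus_kH^1(J,\mcO(kq_1))$, whose weights are at most $0$. The assertion at $P_0$ follows from the resolution
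\be\label{res}
0\longrightarrow A(-6)\overset{dF}\longrightarrow A\,du\oplus A\,dx\oplus A\,dy\longrightarrow\Omega_A\longrightarrow0\,.
\ee
Along $\ell_0\setminus P_0$ the sheaf $\Omega_X(n)$ is free on $x_1^ndt$ and $x_1^ndv$, of weights $n\pm1$. Its local cohomology sits in degree $1$. It is spanned by the products of these generators with $t^{-i}v^j$, where $i\geq1$ and $j\geq0$. So its weights are at most $n$.
\end{proof}

For the same reason $\Omega_A$ has no sections supported on $\ell_0$. So Lemmas \ref{indep} and \ref{onG}, together with a shift, give the following.

\begin{cor}\label{basis} For every $k\in\ZZ$, the four forms $w_{i,j}$ with $i+j=k$ and $0<j-i\leq8$ are a basis of $\Gamma_{2,k}$, except possibly when $m=4$ and $k$ is even. In that case the three forms with $j-i\leq6$ are independent.
\end{cor}

We now come to the weights $k\leq6$.

\begin{prop}\label{low} {\rm i)} We have $H^1(X^-,\Omega_X(2))=0$. For $k\leq6$, the $w_{i,j}$ with $0\leq i<j$ and $i+j=k$ are a basis of $\Gamma^-_{2,k}$.

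{\rm ii)} If $m\geq5$, then $H^1(X^-,\Omega_X(1))=0$, and
$$
\dim\Gamma^-_{1,k}=0\ \ (k\leq4)\,,\qquad \dim\Gamma^-_{1,k}=1\ \ (k=5,6)\,,\qquad \dim\Gamma^-_{1,k}=2\ \ (k\geq7)\,.
$$

{\rm iii)} If $m=4$, then $h^1(X^-,\Omega_X(1))=1$ and $\dim\Gamma^-_{1,4}=1$. The other dimensions are as in {\rm ii)}.
\end{prop}

\begin{proof} On $X^-$ consider the sequences
$$
0\longrightarrow\Omega_X(n-1)\overset{x_0}\longrightarrow\Omega_X(n)\longrightarrow\Omega_X(n)_{|D}\longrightarrow0
$$
and the restriction maps $\rho_{n,k}:\Gamma^-_{n,k}\to H^0(D,\Omega_X(n)_{|D})_k$. Since $D$ is affine, the map $H^1(X^-,\Omega(n-1))_k\to H^1(X^-,\Omega(n))_k$ is onto, and its kernel is $\coker\rho_{n,k}$. The direct limit of these groups is $H^1(\Spec A,\Omega_A)_k=0$.

A basis of the target of $\rho_{n,k}$ is formed by those of the two elements
$$
x_1^nt^{k-n-1}dt\,,\qquad x_1^nt^{k-n+1}dv
$$
in which the exponent of $t$ is non-negative. By (\ref{local}) we have $x_i/x_1\equiv\alpha_it^{i-1}+\beta_it^iv$ modulo $v^2$. In this basis, therefore,
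$$
\rho_{2,i+j}(w_{i,j})=\bigl((j-i)\alpha_i\alpha_j\,,\ \alpha_i\beta_j-\alpha_j\beta_i\bigr)\,.
$$
For $k\leq0$ the target of $\rho_{2,k}$ is zero. For $k=1,2$ it is spanned by the image $(0,-1)$ of $w_{0,k}$. For $3\leq k\leq6$, table (\ref{table}) gives
\be\label{rho}
\begin{array}{lll}
w_{0,3}\mapsto(0,-1)\,,&w_{1,2}\mapsto(1,0)\,,&\\
w_{0,4}\mapsto(0,r)\,,&w_{1,3}\mapsto(2,-r)\,,&\\
w_{0,5}\mapsto(0,-a)\,,&w_{1,4}\mapsto(-3r,a+r^2)\,,&w_{2,3}\mapsto(1,-r)\,,\\
w_{0,6}\mapsto(0,r^2-a)\,,&w_{1,5}\mapsto(4a,\beta_5)\,,&w_{2,4}\mapsto(-2r,a+r^2)\,.
\end{array}
\ee
The first row has rank two, and so does the second unless $r=0$. The third row has rank two if $a\neq0$. If $a=0$, then $r=1$, and its last two vectors have determinant $2$. The fourth row has rank two if $a\neq r^2$, since $(r,a)\neq(0,0)$. If $a=r^2$, then $r\neq0$ and $\beta_5=-2ra=-2r^3$, and its last two vectors have determinant $4r^4$. So $\rho_{2,k}$ is onto for all $k\leq6$, except possibly when $k=m=4$.

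Next, $\rho_{n,k}$ is onto for all $n\geq3$ and $k\leq6$. Indeed $x_1$ does not vanish on $D$, so the subspace $x_1^{n-2}\Gamma^-_{2,k-n+2}$ already maps onto the target if $k-n+2\neq4$. If $k-n+2=4$, we use $x_2x_1^{n-3}\Gamma^-_{2,3}$ instead. Together with Lemma \ref{high}, this shows that $H^1(X^-,\Omega_X(2))=0$.

The increasing union of the spaces $x_0^{-n}\Gamma^-_{n,k}$ is $(\Omega_A)_k$. It vanishes for $k\leq0$, and by (\ref{res}) it has dimension $1,2,4,6,9,11$ for $k=1,\dots,6$. For these $k$, the dimensions of the targets of the $\rho_{n,k}$ with $n\geq3$ add up to $0,1,2,4,6,8$. Hence
$$
\dim\Gamma^-_{2,k}=1,1,2,2,3,3\qquad(k=1,\dots,6)\,.
$$
This is the number of forms listed in i), and they are independent by Corollary \ref{basis}. So i) holds. In particular, for $m=4$ the map $\rho_{2,4}$ has rank exactly one. Finally, for $k\leq6$ we have $x_0\Gamma^-_{1,k}=\operatorname{Ker}\rho_{2,k}$ and $H^1(X^-,\Omega_X(1))_k=\coker\rho_{2,k}$. This proves ii) and iii).
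\end{proof}

\subsection{The Gaussian map of $X$.}
For a surface $Z\subset\PP^g$ we write
$$
\Phi_Z:\bigwedge^2H^0(Z,\mcO(1))\longrightarrow H^0(Z,\Omega_Z(2))\,,\qquad \sigma\wedge\tau\mapsto\sigma\,d\tau-\tau\,d\sigma\,.
$$
Each of $X^\pm$ is covered by two affine sets. By Lemma \ref{onG}, for $n\geq1$ the Mayer-Vietoris sequence gives $H^2(X,\Omega_X(n))=0$, the equality $H^0(X,\Omega_X(n))_k=\Gamma^-_{n,k}\cap\Gamma^+_{n,k}$, and an exact sequence
\be\label{MV}
0\to\frac{\Gamma_{n,k}}{\Gamma^-_{n,k}+\Gamma^+_{n,k}}\to H^1(X,\Omega(n))_k\to H^1(X^-,\Omega(n))_k\oplus H^1(X^+,\Omega(n))_k\to0\,.
\ee
By reflection, what we proved for $X^-$ in weight $k$ holds for $X^+$ in weight $ng-k$.

\begin{prop}\label{cohX} We have $H^1(\Omega_X(2))=H^2(\Omega_X(2))=H^2(\Omega_X(1))=0$. If $m\geq5$, then moreover:

{\rm i)} $\Phi_X$ is surjective;

{\rm ii)} $\chi(\Omega_X(1))=2g-22$ and $h^1(\Omega_X(1))\leq c(g,m)-1$.
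\end{prop}

\begin{proof} For each $k$ we have $k\geq7$ or $2g-k\geq7$, so one of $\Gamma^\pm_{2,k}$ is all of $\Gamma_{2,k}$. The vanishing of $H^1(\Omega_X(2))$ now follows from (\ref{MV}) and Proposition \ref{low}.

For $k\leq6$ we have $H^0(\Omega_X(2))_k=\Gamma^-_{2,k}$, which lies in the image of $\Phi_X$ by Proposition \ref{low} i). The weights $k\geq2g-6$ follow by reflection. For $7\leq k\leq2g-7$, the forms in Corollary \ref{basis} have $0\leq i<j\leq g$. This proves i).

For $m\geq5$ and $n=1$ the last term of (\ref{MV}) vanishes. By Proposition \ref{low} ii),
$$
\chi(\Omega_X(1))=\sum_{k=0}^g(\dim\Gamma^-_{1,k}+\dim\Gamma^+_{1,k}-2)=2(2g-10)-2(g+1)=2g-22\,.
$$
The same proposition shows that $H^0(\Omega_X(1))$ can occur only in the weights $5\leq k\leq g-5$, and $H^1(\Omega_X(1))$ only in the weights $g-6\leq k\leq6$. So $h^0=0$ for $g\leq9$, $h^0\leq1$ for $g=10$, and $h^1=0$ for $g\geq13$. For $g=11$ and $g=12$ we find that
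\be\label{lines}
h^1(\Omega_X(1))=\#\{k\ :\ g-6\leq k\leq6\,,\ \text{the lines $\Gamma^-_{1,k}$ and $\Gamma^+_{1,k}$ coincide}\}\,.
\ee
This proves ii), except when $g=11$ and $m\geq6$. That case follows from the next lemma and its reflection.
\end{proof}

\begin{lem}\label{eleven} If $g=11$ and $m\geq6$, then $\Gamma^-_{1,6}\neq\Gamma^+_{1,6}$.
\end{lem}

\begin{proof} We first show that, for $g=11$ and $m\geq5$,
\be\label{sym}
x_5\,\Gamma^+_{1,6}=x_6\,\Gamma^-_{1,5}\qquad\text{in }\Gamma_{2,11}\,.
\ee
Suppose that $J$ is smooth. Then $G$ is a commutative algebraic group, an extension of $J$ by $\GG_m$ \cite[Chapter VII]{Serre}. Let $\Lambda$ be its two-dimensional space of invariant $1$-forms. By Lemma \ref{onG}, $\Gamma_{1,k}=x_k\Lambda$. Choose an involution $\gamma\mapsto\gamma_0-\gamma$ of $G$ lying over the involution of $J$ which interchanges $q_k$ and $q_{11-k}$ for all $k$. Comparing weights and divisors, we see that it takes $x_i/x_j$ to a constant multiple of $x_{11-i}/x_{11-j}$. So it extends to a projective automorphism of $X$ interchanging $X^-$ and $X^+$. It acts on $\Lambda$ as $-1$. Hence, if $x_5\lambda$ spans $\Gamma^-_{1,5}$, then $x_6\lambda$ spans $\Gamma^+_{1,6}$. This is (\ref{sym}).

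To include singular $J$, let $(r,s)$ vary in the irreducible variety $rs\neq0$, whose general point gives a smooth curve. The surfaces $G$ form a flat family of reduced local complete intersections, so the relative differentials are flat over the base. By Lemma \ref{onG} the spaces $\Gamma_{n,k}$ form vector bundles. The line $x_0\Gamma^-_{1,5}$ is the kernel of $\rho_{2,5}$ on $\langle w_{0,5},w_{1,4},w_{2,3}\rangle$, a map of constant rank. So the lines $\Gamma^-_{1,5}$ form a subbundle, and likewise the lines $\Gamma^+_{1,6}$. Thus (\ref{sym}) is a closed condition, and it holds everywhere.

Now let $m\geq6$, that is $r\neq0,1$, and suppose that $\Gamma^+_{1,6}=\Gamma^-_{1,6}$. By (\ref{rho}), the kernel of $\rho_{2,5}$ is spanned by the polynomial form
$$
\theta=(a-2r^2)w_{0,5}+a(w_{1,4}+3rw_{2,3})\,.
$$
By (\ref{sym}) we have $x_6\theta\in x_5\Omega_A$. This means that
$$
x_6\theta=x_5\theta'+h\,dF\qquad\text{in }A\,du\oplus A\,dx\oplus A\,dy\,,
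$$
for some $\theta'$ and some $h\in A_5$. Both $x_5$ and $x_6$ vanish to order at least $4$ at $q_0$, while $\partial F/\partial y$ does not vanish there. So $h$ vanishes to order at least $4$ at $q_0$, and is a multiple of $x_5$.

Put $\zeta=(1-r)/r^2$. At the point $(u,x,y)=(1,\zeta,r\zeta^2)$ we have $F=x_5=0$ and $x_6=(r-1)r^2\zeta^4\neq0$. So all three coefficients of $\theta$ vanish at this point. Those of $du$ and $dy$ are
$$
\aligned
(a-2r^2)(2y-x^2)+ax^2&=2r\zeta^2\,(a-2r^2+r)\,,\\
(a-2r^2)(1+rx)+a(1+3rx)&=2r^{-1}\bigl((2-r)a-r^2\bigr)\,.
\endaligned
$$
The first vanishes only if $a=2r^2-r$, and then the second equals $-4(r-1)^2\neq0$. This is a contradiction.
\end{proof}

\begin{prop}\label{four} Let $m=4$.

{\rm i)} We have $h^1(\Omega_X(1))\leq2+\max(0,13-g)$ and $\cork\Phi_X\leq g-7$.

{\rm ii)} If $g\geq14$ and $f$ is a general linear form, then $\im\Phi_X+fH^0(\Omega_X(1))$ has codimension at most $6$ in $H^0(\Omega_X(2))$.
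\end{prop}

\begin{proof} Take $n=1$ in (\ref{MV}). The last term has total dimension $2$. The first term vanishes unless $g-6\leq k\leq6$. It has dimension at most one, because $k\geq4$ or $g-k\geq4$. Next, the proof of Proposition \ref{cohX} i) shows that $\coker\Phi_X$ occurs only in the $g-7$ even weights $8\leq k\leq2g-8$, with dimension at most one in each. This proves i).

We claim that, for all integers $i$ and $l$,
\be\label{fill}
\Gamma_{2,2l}=x_i\Gamma_{1,2l-i}+\langle w_{l-1,l+1},\,w_{l-2,l+2},\,w_{l-3,l+3}\rangle\,.
\ee
After a shift we may assume $i=0$. Then $x_0\Gamma_{1,2l}$ is the kernel of the restriction to $D\cap G$, and we must show that the three forms restrict to a system of rank two. Since $m=4$, the function $\sigma=x_4/x_0$ is a unit on $G$, and we may assume $x_{k+4}=\sigma x_k$ for all $k$. By (\ref{table}), along $D\cap G$ we have
$$
d\log(x_3/x_1)=2\,dt/t\,,\qquad d\log\sigma=d\log(x_5/x_1)=4\,dt/t+st\,dv\,,
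$$
and these are independent. If $l$ is odd, exactly one of $x_{l\pm1}$ vanishes on $D\cap G$, so $w_{l-1,l+1}$ restricts to a non-zero multiple of $dv$. On the other hand $w_{l-2,l+2}=x_{l-2}^2d\sigma$ involves $dt$. If $l$ is even, neither of $x_{l\pm1}$ vanishes there. The quotients of $w_{l-1,l+1}$ and $w_{l-3,l+3}$ by $x_{l-1}x_{l+1}$ are
$$
d\log(x_{l+1}/x_{l-1})\qquad\text{and}\qquad 2\,d\log\sigma-d\log(x_{l+1}/x_{l-1})\,,
$$
and $x_{l+1}/x_{l-1}$ is $x_3/x_1$ or $\sigma x_1/x_3$. In both cases the rank is two, which proves (\ref{fill}).

The condition in ii) is open in $f$. We check it for $f=x_0+x_e$, where $e$ is the odd one among $g-1$ and $g$. For $7\leq k\leq g-7$ we have $H^0(\Omega_X(1))_k=\Gamma_{1,k}$. Exactly one of $k$ and $k+e$ is even, and it lies between $8$ and $2g-8$. By (\ref{fill}), $f\Gamma_{1,k}$ maps onto the part of $\coker\Phi_X$ of that weight. This accounts for $g-13$ distinct weights out of $g-7$.
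\end{proof}

\subsection{Smoothing $X$.}
We denote by $N_Z$ the normal bundle of a local complete intersection $Z$ in its ambient projective space, and by $T^1_P$ the stalk of $\mcE xt^1(\Omega_Z,\mcO_Z)$ at a point $P$. For $X$ we have $T^1_{P_0}\cong A/(F_u,F_x,F_y)$, with the generator in weight $-6$.

\begin{lem}\label{T1} Let $n=0$ or $1$, and $k\neq0$. Suppose that every section of weight $k$ of $\Omega_X(n)$ over $X^+$ extends to $X$. Then $H^0(N_X(-n))\to T^1_{P_0}$ is onto in weight $-k$.
\end{lem}

\begin{proof} A section over $X\setminus P_0$ is determined by its restriction to $X^+$. So the hypothesis implies that $H^1_{P_0}(\Omega_X(n))\to H^1(X,\Omega_X(n))$ is injective in weight $k$. By local and global duality, and Proposition \ref{X} iv), the transposed map $\Ext^1(\Omega_X(n),\mcO_X)\to T^1_{P_0}$ is onto in weight $-k$. The obstruction to lifting a class to $H^0(N_X(-n))$ lies in the dual of $H^1(X,\Omega_{\PP^g}(n)_{|X})$. By the Euler sequence, this space is zero for $n=1$. For $n=0$ it is spanned by the hyperplane class, which has weight $0$.
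\end{proof}

For general complex Halphen surfaces, smoothability is proved in \cite{ABS}. We need the following more precise statement.

\begin{prop}\label{hilb} Let $m\geq5$. The Hilbert scheme of $\PP^g_\ZZ$ is smooth over $\ZZ$ at $[X]$ and at $[\ov S]$. These points lie on the same irreducible component $\mcH$ of the smooth locus. A dense open subset of $\mcH$ parametrises smooth K3 surfaces, and $X$ is a limit of smooth K3 surfaces over $\kk$.
\end{prop}

\begin{proof} The space $H^0(X^-,\Omega_X)\subset\Omega_A$ has only positive weights. By reflection, $H^0(X^+,\Omega_X)$ has only negative weights. Hence $H^0(X,\Omega_X)=0$. The hyperplane class is non-zero in $H^1(X,\Omega_X)$, since it is non-zero on the line $\ell_0$. The conormal sequence now gives $H^1(N_X^\vee)=0$, and by duality $H^1(N_X)=0$. So the Hilbert scheme is smooth over $\ZZ$ at $[X]$. The assertions on $[\ov S]$ follow from Proposition \ref{degen} i).

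The surfaces near $X$ have $H^1(\mcO)=0$, and therefore trivial dualising sheaf. It remains to find a smooth one over $\kk$. We may assume that $J$ is smooth. Indeed, when $(r,s)$ specialises, the flat limit of the surfaces $X$ contains the special one and has the same Hilbert polynomial. Now $X$ is singular only at $P_0$ and $P_g$. By Lemma \ref{T1}, the image of $H^0(N_X)$ in $T^1_{P_0}$ contains the classes of $1,u,x,y$. So, if $\mcF$ is a local equation of the universal family at $P_0$ in $\mcH_\kk\times\mathbb A^3$, the functions $\mcF,\mcF_u,\mcF_x,\mcF_y$ have independent differentials. The singular points of the fibres near $P_0$ thus form a set of dimension $\dim\mcH_\kk-1$. The same holds at $P_g$, and so the general fibre is smooth.
\end{proof}

\section{On the corank of the Gauss-Wahl map of an arbitrary du Val curve.}

We begin with the passage from a surface to its hyperplane sections.

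\begin{prop}\label{section} Let $Z\subset\PP^g$ be an integral, linearly normal, local complete intersection surface with $\omega_Z\cong\mcO_Z$. Assume that
$$
H^1(\mcO_Z)=H^1(\Omega_Z(2))=H^2(\Omega_Z(1))=0\,.
$$
Let $C=Z\cap\{f=0\}$ be a reduced hyperplane section. Then $H^1(\Omega_C(2))=0$, and
$$
\cork\nu_C=1+h^1(\Omega_Z(1))+\dim\frac{H^0(\Omega_Z(2))}{\im\Phi_Z+fH^0(\Omega_Z(1))}\,.
$$
\end{prop}

\begin{proof} We have $\omega_C=\mcO_C(1)$ and $H^0(\omega_C)=H^0(\mcO_Z(1))/\kk f$. Since $C$ is reduced, $Z$ and $C$ are smooth at the generic points of $C$. So the conormal sequence of $Z$ stays exact on $C$, which means that $f$ is not a zero divisor on $\Omega_Z$. We get exact sequences
$$
0\to\Omega_Z(1)\overset f\longrightarrow\Omega_Z(2)\to\Omega_Z(2)_{|C}\to0\,,\qquad
0\to\omega_C\overset{df}\longrightarrow\Omega_Z(2)_{|C}\to\Omega_C(2)\to0\,.
$$
By the first, $H^1(\Omega_Z(2)_{|C})=0$, and $H^0(\Omega_Z(2))/fH^0(\Omega_Z(1))$ has codimension $h^1(\Omega_Z(1))$ in $H^0(\Omega_Z(2)_{|C})$. By the second, $H^1(\Omega_C(2))=0$, and $H^0(\Omega_Z(2)_{|C})/H^0(\omega_C)df$ has codimension $h^1(\omega_C)=1$ in $H^0(\Omega_C(2))$. The subspace $H^0(\omega_C)df$ consists of the restrictions of the forms $\Phi_Z(\sigma\wedge f)$, and $\nu_C$ is the map induced by $\Phi_Z$. The formula follows.
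\end{proof}

In a flat family of reduced local complete intersections, the sheaf of relative differentials is flat over the base, because the conormal sequence is exact on every fibre. So the numbers $h^i(\Omega_Z(n))$ are upper semicontinuous. Where the higher cohomology of $\Omega(2)$ vanishes, the corank of the Gaussian map is upper semicontinuous too. By Propositions \ref{degen} and \ref{cohX}, we may therefore apply Proposition \ref{section} to $X$, to $\ov S$, and to the general member of $\mcH$.

\begin{proof} (of Theorem \ref{main} a)). By Proposition \ref{cohX} and semicontinuity, $\Phi_{\ov S}$ is onto. So, for every reduced hyperplane section $C$ of $\ov S$,
\be\label{upper}
\cork\nu_C=1+h^1(\Omega_{\ov S}(1))\leq1+h^1(\Omega_X(1))\leq c(g,m)\,.
\ee
This settles the cases in which $c(g,m)=1$. For $g\leq9$ equality holds because $\chi(\Omega_{\ov S}(1))=2g-22$.

Let $g=10$ or $12$, and let $Z$ be a general complex K3 surface in $\mcH$. We have $h^1(\Omega_{\ov S}(1))\geq h^1(\Omega_Z(1))$, and the smooth sections of $Z$ have corank $1+h^1(\Omega_Z(1))$. For $g=12$ we use the fact that $H^1(\Omega_Z(1))\neq0$ for every complex polarised K3 surface of degree $22$ (Mukai, Beauville; see \cite[Section 3]{Totaro}). For $g=10$ the polarisation of $Z$ is primitive. Otherwise some of its sections would be double covers of plane cubics, cut out on a double plane by the third multiple of the line class. These carry a pencil of degree $4$, and Lemma \ref{small} would contradict $h^1(\Omega_Z(1))\leq3$. By Cukierman and Ulmer \cite{CU}, a general section of a general primitively polarised complex K3 surface of genus $10$ has corank $4$. So in both cases equality holds in (\ref{upper}).

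Finally let $(g,m)=(11,5)$. The morphism $S\to\PP^1$ given by $|5J'|$ is constant on $J$, and descends to $\beta:\ov S\to\PP^1$. A function with polar divisor $5J'$ is not a power of another function, since $J'$ does not move. Hence $d\beta:\beta^*\mcO(-2)\to\Omega_{\ov S}$ is injective in any characteristic, and
$$
h^0(\Omega_{\ov S}(1))\geq h^0(S,L-10J')=h^0(S,J'+E_9-E_{10})=2\,.
$$
The last equality holds because $q_{11}=q_1$ is the base point of the pencil $|J'+E_9|$. As $\chi(\Omega_{\ov S}(1))=0$, we get $h^1(\Omega_{\ov S}(1))\geq2$, and again equality holds in (\ref{upper}).
\end{proof}

\begin{proof} (of Theorem \ref{main} b)). The lower bound is Lemma \ref{small}, applied to the pencil $|mJ'|$. Let $m=4$. If $g\leq13$, Propositions \ref{section} and \ref{four} i) and semicontinuity give
$$
\cork\nu_C\leq1+(15-g)+(g-7)=9
$$
for every smooth section of $\ov S$. If $g\geq14$, a general hyperplane section of $X$ is reduced, and has corank at most $1+2+6=9$ by Propositions \ref{section} and \ref{four}. The same hyperplane cuts the nearby fibres of the degeneration in reduced curves of corank at most $9$. So this bound holds for the general section of $\ov S$.
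\end{proof}

\begin{proof} (of Theorem \ref{main} c)). Let $J$ be a complex elliptic curve $y^2=x^3+b_4x+b_6$. Consider the smooth del Pezzo surface
$$
Y=\{y^2=x^3+b_4u_0^4x+b_6u_0^6+u_1^6\}\subset\PP(1,1,2,3)\,,
$$
and let $p_9$ be a point of order $4$ on $J=\{u_1=0\}$. Then $m=4$. The involution $\iota:u_1\mapsto-u_1$ fixes $J$ pointwise, and lifts to $S'$ and to $S$. We may choose the $f_k$ to be eigenvectors. The function $f_k/f_0$ has a pole of order exactly $k$ along $J'$, so its eigenvalue is $(-1)^k$. Thus $\iota$ acts on $\PP^g$ as $-1\in\GG_m$, and it preserves all the fibres of the degeneration. For the same reason, the map given by $|4J'|$ is $\iota$-invariant.

Let $g=2h$, and let $f$ be a general linear combination of $x_0,x_2,\dots,x_g$. The base points of this linear system on $X$ are $P_1$ and $P_{g-1}$. The curve $X\cap\{f=0\}$ is smooth at these points by Proposition \ref{X} ii), and elsewhere by Bertini's theorem. The fixed points of $\iota$ on $X$ are $P_0,P_1,P_{g-1},P_g$, and exactly two of them lie on this curve. On a nearby fibre, $f$ therefore cuts a smooth du Val curve $C$ on which $\iota$ has two fixed points. The map $\beta:C\to\PP^1$ of degree $4$ factors through $C/\iota$, which has genus $h$.

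We now take $\iota$-invariants in the proof of (\ref{rank}). By Riemann-Roch on $C/\iota$, the invariant parts of $H^0(\omega_C^3)$ and $H^0(\omega_C^2B^{-2})$ have dimensions $5h-3$ and $3h-5$. The invariant part $\mcE^+$ of $\mcE$ has rank one. The anti-invariant part $\mcE^-$ has rank at most two, and $h$ sections. So the invariant part of $H^0(\bigwedge^2\mcE)$ is $H^0(\bigwedge^2\mcE^-)$, of dimension at most $h-1$. Hence
$$
\cork\nu_C\geq(5h-3)-(3h-5)-(h-1)=h+3\,.\qedhere
$$
\end{proof}

\begin{proof} (of Corollary \ref{cor1}). For $2\leq g\leq6$ the corank is at least $5g-5-\binom g2\geq4$. So the first assertion follows from Theorem \ref{main}. The second is the classical argument of Wahl and L'vovski (\cite{Wahl87}, \cite{Lvovski}; see also \cite{CDS}). We recall it because the characteristic may be positive.

Consider $C\subset\PP^{g-1}$. By Noether's theorem, $W=H^0(T_{\PP^{g-1}}(-1)_{|C})$ has dimension $g$. By the normal sequence and Serre duality, $H^0(N_C(-1))/W$ is dual to the cokernel of $H^0(\Omega_{\PP^{g-1}}(2)_{|C})\to H^0(\omega_C^3)$. The source is the direct sum of $\bigwedge^2H^0(\omega_C)$ and of the space of quadrics through $C$, and the latter maps to zero. So $\dim H^0(N_C(-1))/W=\cork\nu_C=1$.

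If $N_C(-2)$ had a non-zero section, its products with linear forms would give a $g$-dimensional space of sections of a rank one subsheaf of $N_C(-1)$. This space would contain a hyperplane of $W$. That is impossible, since $W$ generates $N_C(-1)$, which has rank $g-2>2$. Hence $H^0(N_C(-k))=0$ for $k\geq2$.

Let $f$ be the equation of $\PP^{g-1}$ in $\PP^g$. If two integral surfaces with section $C$ agree modulo $f^k$, then modulo $f^{k+1}$ they differ by an element of $H^0(N_C(-k))$. So such a surface is determined by its class in $H^0(N_C(-1))$, measured from a fixed cone. The projectivities fixing $\PP^{g-1}$ pointwise act on these classes by homotheties and by translations in $W$. There are two orbits. One is $W$, and consists of cones. The other contains $\ov S$, which is rational and hence not a cone over $C$.

If $C$ lay on a K3 surface, the linear system $|C|$ would embed a neighbourhood of $C$ in $\PP^g$, with hyperplane section $C$. The K3 surface would then be birational to a cone or to $\ov S$, which is absurd.
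\end{proof}

\begin{proof} (of Corollary \ref{cor2}). By Corollary \ref{cor1}, we have to show that $C$ lies on a K3 surface when $c=c(g,m)>1$. We do so by deforming $\ov S$ while keeping $C$ fixed. Write $C=\ov S\cap H$. Let $\psi$ be the map $Z\mapsto Z\cap H$, from a neighbourhood of $[\ov S]$ in $\mcH_\CC$ to the Hilbert scheme of canonical curves in $H$. Source and target are smooth, and the kernel of $d\psi$ at $[Z]$ is $H^0(N_Z(-1))$. For $Z$ near $\ov S$ or near $X$, the conormal and Euler sequences and Serre duality give
\be\label{normal}
h^0(N_Z(-1))=g+1+h^1(\Omega_Z(1))\,.
\ee

{\bf The fibre of $\psi$ is smooth at $[\ov S]$.} If $g\leq10$ or $g=12$, the proof of Theorem \ref{main} a) shows that $h^1(\Omega_Z(1))$ takes its generic value at $\ov S$. So $d\psi$ has constant rank near $[\ov S]$, and the fibre is smooth.

Let $(g,m)=(11,5)$. Then $\dim\mcH_\CC=19+143=162$. Since $h^2(\mcO_{\ov S})=1$, the line bundle $B=\beta^*\mcO(1)$ deforms along a germ of dimension at least $161$. Its deformations have $\chi=2$ and $h^2=0$, hence at least two sections. They have degree $5$ on $Z\cap H$, and for degree reasons no non-zero section vanishes on that curve. So $\psi$ maps this germ to the locus of curves of gonality at most $5$, which has dimension $27+120=147$. The fibre therefore has dimension at least $14$ at $[\ov S]$. By (\ref{normal}), this is the dimension of its tangent space.

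{\bf Some section of $N_{\ov S}(-1)$ generates $T^1_{P_g}$.} On $X$ we have $\Gamma^+_{1,6}\subset\Gamma^-_{1,6}$. Indeed, for $g\leq10$ the first space is zero. For $g=11,12$ the inclusion follows from (\ref{lines}), because equality holds in (\ref{upper}). By Lemma \ref{T1}, some section of $N_X(-1)$ generates $T^1_{P_0}$. By reflection, some section generates $T^1_{P_g}$. By (\ref{upper}) and (\ref{normal}), $h^0(N(-1))=g+c$ on all fibres of the degeneration, so this section extends to the nearby fibres. They all pass through $P_g$, and by Nakayama's lemma the extended section still generates $T^1_{P_g}$.

Now take a disc in the fibre of $\psi$ tangent to such a section. Since $P_g$ is a hypersurface singularity of $\ov S$, the total space of the resulting family is smooth at $P_g$. So a general fibre $Z$ is smooth near $P_g$. The other singularities of $\ov S$ are rational double points, so $Z$ has only rational double points. Moreover $\omega_Z\cong\mcO_Z$, $H^1(\mcO_Z)=0$, and $Z$ is smooth along $C=Z\cap H$. The minimal resolution of $Z$ is a K3 surface containing $C$.
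\end{proof}

\begin{rem}{\rm Let $g=11$ or $g\geq13$. Propositions \ref{cohX}, \ref{hilb} and \ref{section} give, in every odd characteristic, smooth K3 surfaces $Z\subset\PP^g$ of degree $2g-2$ with $H^1(\Omega_Z(1))=0$, all of whose reduced hyperplane sections have corank one. This is a counterpart in positive characteristic of the corank one theorem of \cite{CLM1}.}
\end{rem}

\begin{rem}\label{char2}{\rm In characteristic two, $\nu_C(\sigma\wedge\tau)$ is the derivative of $\sigma\tau$ for the canonical connection on $\omega_C^2$. This connection kills the $g$-dimensional space of squares. So $\nu_C$ has rank at most $2g-3$, and corank at least $3g-2$, for every smooth curve of genus $g\geq2$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Arb} E. Arbarello. A remark on du Val linear systems. arXiv:2310.12930.

\bibitem{AB} E. Arbarello and A. Bruno. Rank-two vector bundles on Halphen surfaces and the Gauss-Wahl map for du Val curves. {\it J. \'Ec. polytech. Math.}, 4:257--285, 2017.

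\bibitem{ABFS} E. Arbarello, A. Bruno, G. Farkas, and G. Sacc\`a. Explicit Brill-Noether-Petri general curves. {\it Comment. Math. Helv.}, 91:477--491, 2016.

\bibitem{ABS} E. Arbarello, A. Bruno, and E. Sernesi. On hyperplane sections of K3 surfaces. {\it Algebr. Geom.}, 4:562--596, 2017.

\bibitem{Br1} J. Brawner. The Gaussian-Wahl map for trigonal curves. {\it Proc. Amer. Math. Soc.}, 123:1357--1361, 1995.

\bibitem{Br2} J. Brawner. Tetragonal curves, scrolls and K3 surfaces. {\it Trans. Amer. Math. Soc.}, 349:3075--3091, 1997.

\bibitem{CDS} C. Ciliberto, T. Dedieu, and E. Sernesi. Wahl maps and extensions of canonical curves and K3 surfaces. {\it J. Reine Angew. Math.}, 761:219--245, 2020.

\bibitem{CHM} C. Ciliberto, J. Harris, and R. Miranda. On the surjectivity of the Wahl map. {\it Duke Math. J.}, 57:829--858, 1988.

\bibitem{CLM1} C. Ciliberto, A. Lopez, and R. Miranda. Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds. {\it Invent. Math.}, 114:641--667, 1993.

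\bibitem{CLM2} C. Ciliberto, A. Lopez, and R. Miranda. Classification of varieties with canonical curve section via Gaussian maps on canonical curves. {\it Amer. J. Math.}, 120:1--21, 1998.

\bibitem{CU} F. Cukierman and D. Ulmer. Curves of genus ten on K3 surfaces. {\it Compositio Math.}, 89:81--90, 1993.

\bibitem{Epema} D. Epema. {\it Surfaces with canonical hyperplane sections}. CWI Tract 1, Amsterdam, 1984.

\bibitem{FT} G. Farkas and N. Tarasca. Du Val curves and the pointed Brill-Noether theorem. {\it Selecta Math.}, 23:2243--2259, 2017.

\bibitem{Lvovski} S. L'vovski. Extensions of projective varieties and deformations. I. {\it Michigan Math. J.}, 39:41--51, 1992.

\bibitem{Mukherjee} J. Mukherjee. Extendability of general prime K3 surfaces without Gaussian maps and classification of prime Fano threefolds. With an appendix written jointly with A. Deopurkar. arXiv:2611.10426.

\bibitem{Serre} J.-P. Serre. {\it Algebraic groups and class fields}. Graduate Texts in Mathematics 117, Springer, 1988.

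\bibitem{Stevens} J. Stevens. Rolling factors deformations and extensions of canonical curves. {\it Doc. Math.}, 6:185--226, 2001.

\bibitem{Totaro} B. Totaro. Bott vanishing for algebraic surfaces. {\it Trans. Amer. Math. Soc.}, 373:3609--3626, 2020.

\bibitem{Treibich} A. Treibich. Rev\^etements tangentiels et condition de Brill-Noether. {\it C. R. Acad. Sci. Paris S\'er. I Math.}, 316:815--817, 1993.

\bibitem{Wahl87} J. Wahl. The Jacobian algebra of a graded Gorenstein singularity. {\it Duke Math. J.}, 55:843--871, 1987.

\bibitem{Wahl90} J. Wahl. Gaussian maps on algebraic curves. {\it J. Differential Geom.}, 32:77--98, 1990.

\end{thebibliography}

\end{document}
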